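\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{assumption}{Standing Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
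\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\begin{document}

\title[Abstract commensurators of lattices]{A short computation of abstract commensurators of lattices in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Studenmund showed that the abstract commensurator of a lattice $\Gamma$ in a simply-connected solvable Lie group is the group of rational points of an algebraic group. He proved the same for lattices in linear Lie groups with superrigid semisimple quotient. We give one short proof of both results. It rests on writing $\Gamma$, up to finite index, as the intersection of an arithmetic group with a group that is visibly invariant under the relevant automorphisms. We also show that the accompanying arithmeticity statement for $\Aut(\Gamma)$ requires passing to a subgroup of finite index in $\Gamma$. We prove it in that form and determine exactly when the passage can be omitted.
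\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{commensuration} of a group $\Gamma$ is an isomorphism between two subgroups of finite index, taken up to restriction to smaller such subgroups. Commensurations form a group, the \emph{abstract commensurator} $\Comm(\Gamma)$. It does not change when $\Gamma$ is replaced by a subgroup of finite index, and it receives a natural map from $\Aut(\Gamma)$. For $\Gamma=\Z^n$ this map is the inclusion $\GL_n(\Z)\le\GL_n(\Q)$. Studenmund \cite{Stu} extended this picture to a large class of lattices. Our purpose is to give a simpler proof of his two main theorems.

\begin{assumption}
Lie groups called $G$ are real and connected, and have a faithful continuous linear representation.
\end{assumption}

\head{Solvable $G$:} The first theorem is the following.

\begin{theorem}\label{solv}
Let $\Gamma$ be a lattice in a simply-connected solvable Lie group, or any virtually polycyclic group. There are a $\Q$-defined algebraic group $\cA_\Gamma$ and a characteristic subgroup $\Delta\le\Gamma$ of finite index with the following properties.
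\begin{enumerate}
\item $\Comm(\Gamma)\cong\cA_\Gamma(\Q)$.
\item For every subgroup $\Delta'\le\Delta$ of finite index, $\Aut(\Delta')$ embeds in $\cA_\Gamma(\Q)$ with image commensurable with $\cA_\Gamma(\Z)$.
\item The image of $\Aut(\Gamma)$ is commensurable with $\cA_\Gamma(\Z)$ if and only if the image of $\Gamma$ in $\Out(\Delta)$ has a centralizer of finite index.
\end{enumerate}
If Mostow's algebraic hull of $\Gamma$ is connected, one may take $\Delta=\Gamma$.
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{Stu} assert with no further hypothesis that the image of $\Aut(\Gamma)$ is commensurable with the integral points. The discussion preceding those theorems mentions a passage to finite index, but the statements omit it. It cannot be omitted: in \S\ref{example} we give a lattice in a three-dimensional solvable group for which no choice of $\cA_\Gamma$ makes the assertion true. Parts (2) and (3) are the corrected statement. All other assertions of the two theorems are proved here as stated.
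\end{remark}

The proof in \cite{Stu} embeds $\Delta$ in Mostow's algebraic hull $\bG$, to which commensurations extend. The difficulty is the converse. The group $\Delta$ may have infinite index in $\bG(\Z)$, so it is not clear which rational automorphisms of $\bG$ commensurate it. This is settled in \cite{Stu} by splitting automorphisms into two types and treating each with the thickenings, nilpotent supplements and unipotent shadows of Baues and Grunewald \cite{BG}. Arithmeticity of the automorphism group is then quoted from \cite{BG}. The recent work of Der\'e and Pengitore \cite{DP} on automorphism groups also proceeds through thickenings and supplements.

We replace all of this by one observation. Suppose that $\Delta\le\bG(\Z)$ and that $\bN$ is a normal $\Q$-subgroup in which $\Delta\cap\bN$ is arithmetic. Then
\[
\Delta\quad\text{has finite index in}\quad\bG(\Z)\cap\Delta\bN .
\]
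A rational automorphism that is trivial on $\bG/\bN$ commensurates $\bG(\Z)$ and preserves $\Delta\bN$. It therefore commensurates $\Delta$. The same intersection also gives the arithmeticity of $\Aut(\Delta)$.

\head{General $G$:} This observation does not use solvability, and it proves the second theorem as well.

\begin{theorem}\label{general}
Let $\Gamma$ be a lattice in $G$. Assume that no surjection from $G$ onto a group locally isomorphic to $\SO(1,n)$, $n\ge2$, or $\SU(1,n)$, $n\geq 1$, carries $\Gamma$ to a lattice. Then a characteristic subgroup $\Delta\le\Gamma$ of finite index embeds, with Zariski-dense image, in the $\Q$-points of a $\Q$-defined algebraic group $\bG$. Every commensuration of $\Gamma$ is induced by a unique $\Q$-defined automorphism of $\bG$. Moreover, there is a $\Q$-defined algebraic group $\cA_\Gamma$ for which {\rm(1)--(3)} of Theorem \ref{solv} hold.
\end{theorem}

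In \cite{Stu} the radical of $G$ is assumed to be simply-connected; we do not need this. There $\bG$ is assembled from a solvable and a semisimple part, using the real hulls studied in \cite{BK}, and commensurations are extended to each part separately. Here $\bG$ is obtained in both theorems by maximizing one integer over all integral representations. Maximality then forces commensurations to extend.

\head{Earlier work:} Several ingredients are adapted from the literature. The solvable hull is due to Mostow \cite{Mos}. Our construction is a finite-dimensional relative of his and of that of Arapura and Nori \cite{AN}. Extending isomorphisms by taking the closure of a graph is the usual argument for uniqueness of hulls \cite{Rag,Bau}. Algebraicity of automorphism groups goes back to Hochschild and Mostow \cite{HM}; see \cite{GP,BG} for solvable $\Q$-groups. The group $\cA_1$ of \S\ref{mainsec} is the analogue of $\cA_{\mathbf H|\bF}$ in \cite{BG}, and Step 2 there follows \cite[\S5.5]{Stu}. Lemma \ref{lattice} is a form of Merzljakov's theorem \cite{Mer}, proved with representative functions in the spirit of \cite{Mos}. Lemma \ref{lie} is standard (compare \cite[Lemma 2.1]{GeS}), and Lemma \ref{split} is a variant of a splitting theorem of Starkov \cite{Sta}. We prove all of these. Beyond the textbook facts stated below, the only input is the arithmeticity and superrigidity theorem, which is needed for Theorem \ref{general} alone.

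\head{Outline:} Standard facts are listed in \S\ref{prelim}. We construct the hull in \S\ref{hullsec} and give the main argument in \S\ref{mainsec}. Theorem \ref{solv} is deduced in \S\ref{solvsec} and Theorem \ref{general} in \S\ref{gensec}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Algebraic groups}
Algebraic groups are linear and taken over $\C$. A \emph{$\Q$-group} is one defined over $\Q$. Topological terms refer to the Zariski topology, except in Lemma \ref{lie}. We use the following facts from \cite{Bor} and \cite[Ch.~2]{PR}.
\begin{itemize}
\item The closure of a group of rational points is defined over $\Q$. So is a morphism that carries a dense set of rational points to rational points. A bijective homomorphism is an isomorphism. Taking closures commutes with taking commutator subgroups.
\item A connected $\Q$-group is a semidirect product $\bU\rtimes\bL$ of its unipotent radical and a reductive $\Q$-subgroup. All reductive complements are conjugate under $\bU$.
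\item (Rigidity of tori.) A connected group acting morphically by automorphisms on a diagonalizable group acts trivially.
\end{itemize}
The center $Z(\bG)$ is the product of a unipotent group and a diagonalizable group $Z_s(\bG)$. Put
\[
d(\bG)=\dim\bG-\rank\bG,
\]
where the rank is the dimension of a maximal torus. Dimension and rank are additive in short exact sequences, and hence so is $d$. Also $d(\bG)=d(\bG^0)\ge0$, with equality to $0$ exactly when $\bG^0$ is a torus. We write $h(P)$ for the Hirsch number of a virtually polycyclic group $P$.

\begin{lemma}\label{dlemma}\leavevmode
\begin{enumerate}
\item If $\bG$ is connected, a closed normal subgroup $\bK$ with $d(\bK)=0$ lies in $Z_s(\bG)$.
\item If $P$ is virtually polycyclic, the closure of any linear image of $P$ has $d\le h(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The torus $\bK^0$ is central by rigidity, and $\bG$ acts trivially on the finite group $\bK/\bK^0$. So for $z\in\bK$ the group $\langle z\rangle\bK^0$ is closed, normal and commutative. Its elements have powers in $\bK^0$, so they are semisimple. Thus it is diagonalizable, and it is central by rigidity.

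(2) We may assume that $P$ has a subnormal series with $h(P)$ factors, all infinite cyclic. Take closures. Each new factor has a dense cyclic subgroup $\langle g\rangle$. It is therefore the product of a diagonalizable group and the closure of $\langle g_u\rangle$, where $g_u$ is the unipotent part of $g$. So it has $d\le1$.
\end{proof}

\subsection{Arithmetic and polycyclic groups}
A subgroup of $\bG(\Q)$ is \emph{arithmetic} if it is commensurable with $\bG(\Z)$. We call it \emph{integral} if it has a subgroup of finite index in $\bG(\Z)$. We use the following; see \cite[Ch.~4]{PR}, \cite[Chs.~II, III, VI]{Rag} and \cite{Seg}.
\begin{itemize}
\item Arithmetic groups are finitely generated. A surjective $\Q$-homomorphism carries arithmetic subgroups to arithmetic subgroups. The stabilizer in $\bG(\Q)$ of a $\Z$-lattice in a faithful $\Q$-representation is arithmetic. In a semidirect product of $\Q$-groups, a semidirect product of arithmetic subgroups of the factors is arithmetic.
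\item (Malcev.) A dense integral subgroup of a unipotent $\Q$-group is arithmetic.
\item (Auslander--Swan.) A polycyclic group embeds in some $\GL_n(\Z)$.
\item (Malcev, Mostow.) Solvable subgroups of $\GL_n(\Z)$ are polycyclic, and so are discrete subgroups of connected solvable Lie groups.
\item (Selberg.) A finitely generated subgroup of $\GL_n(\C)$ is virtually torsion-free.
\end{itemize}
A finitely generated group has finitely many subgroups of each finite index. In particular, every subgroup of finite index contains a characteristic one.

\section{The algebraic hull}\label{hullsec}

\subsection{Existence and rigidity}
Let $\Gamma$ be a finitely generated group.

\begin{definition}
A \emph{model} of $\Gamma$ is a homomorphism $\Delta\to\bG(\Q)$ with dense integral image, where $\Delta\le\Gamma$ has finite index and $\bG$ is a connected $\Q$-group. Let $d(\Gamma)$ be the supremum of $d(\bG)$ over all models. A \emph{hull} is an injective model such that $d(\bG)=d(\Gamma)$ and $Z(\bG)$ is unipotent.
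\end{definition}

The restriction of a hull to a subgroup of finite index is again a hull. Given two models $\rho_i:\Delta_i\to\bG_i(\Q)$, their \emph{join} is the closure $\bM\le\bG_1\times\bG_2$ of $(\rho_1,\rho_2)(\Delta_1\cap\Delta_2)$. It maps onto both factors. The preimage of $\bM^0$ gives a model with target $\bM^0$, so
\begin{equation}\label{join}
d(\bG_i)\le d(\bM)\le d(\Gamma).
\end{equation}

\begin{proposition}\label{exists}
If $\Gamma$ has an injective model and $d(\Gamma)<\infty$, then $\Gamma$ has a hull.
\end{proposition}

\begin{proof}
Join an injective model with one that attains $d(\Gamma)$. This gives an injective model $\Delta\le\bG_1(\Q)$ with $d(\bG_1)=d(\Gamma)$. We may take $\Delta$ torsion-free. Put $\bZ=Z_s(\bG_1)$ and $\bG=\bG_1/\bZ$. Then $d(\bG)=d(\Gamma)$. The preimage of $Z_s(\bG)$ in $\bG_1$ is normal and has $d=0$, so it equals $\bZ$ by Lemma \ref{dlemma}. Hence $Z(\bG)$ is unipotent.

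It remains to show that $\Delta\cap\bZ=1$. Suppose that $1\ne z\in\Delta\cap\bZ$. The group $\bZ\cap[\bG_1,\bG_1]$ is finite, as one sees in the reductive quotient of $\bG_1$. So $z$ has infinite order in $\Delta/[\Delta,\Delta]$, and there is a model $\chi:\Delta\to\Z\le\mathbb G_a(\Q)$ with $\chi(z)\ne0$. The join of $\chi$ with the inclusion $\Delta\le\bG_1(\Q)$ contains $(z,\chi(z))$. It therefore contains the unipotent part $(1,\chi(z))$, and so it is all of $\bG_1\times\mathbb G_a$. This group has $d=d(\Gamma)+1$, contradicting \eqref{join}.
\end{proof}

For the rest of this section, $\Delta\le\bG(\Q)$ is a hull of $\Gamma$.

\begin{proposition}\label{extend}
Every isomorphism $\phi:\Delta_1\to\Delta_2$ between subgroups of finite index in $\Delta$ extends to a unique $\Q$-defined automorphism of $\bG$.
\end{proposition}

\begin{proof}
Both $\phi$ and the inclusion of $\Delta_1$ are models. Their join $\bM\le\bG\times\bG$ is the closure of the graph of $\phi$. By \eqref{join} we have $d(\bM)=d(\bG)$, so the kernel of either projection $\bM\to\bG$ has $d=0$. The other projection embeds this kernel as a normal subgroup of $\bG$, which is trivial by Lemma \ref{dlemma}. So both projections are $\Q$-isomorphisms, and $\bM$ is the graph of the required automorphism. Uniqueness follows from the density of $\Delta_1$.
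\end{proof}

We may thus identify $\Comm(\Gamma)$ with the group of $\Q$-defined automorphisms $\alpha$ of $\bG$ such that $\alpha(\Delta)$ is commensurable with $\Delta$. The stabilizer of $\Delta$ in this group is $\Aut(\Delta)$.

\subsection{Automorphisms of the hull}

\begin{lemma}\label{aut}
The group $\Aut(\bG)$ of algebraic automorphisms is a $\Q$-group acting $\Q$-morphically on $\bG$. Its rational points are the $\Q$-defined automorphisms.
\end{lemma}

\begin{proof}
Write $\bG=\bU\rtimes\bL$ over $\Q$, with Lie algebra $\mathfrak g=\mathfrak u\oplus\mathfrak l$. Differentiation embeds $\Aut(\bG)$ in $\Aut(\mathfrak g)$. Let $\cC\le\Aut(\mathfrak g)$ be the $\Q$-subgroup preserving $\mathfrak u$ and $\mathfrak l$. Since $Z(\bG)$ is unipotent, $\Ad$ maps $\bL$ isomorphically onto $\Ad(\bL)$. Each $a\in\cC$ normalizes $\ad(\mathfrak l)$, hence also $\Ad(\bL)$. So the formula
\[
\exp(x)\,l\longmapsto\exp(ax)\,l',\qquad\Ad(l')=a\Ad(l)a^{-1}\qquad(x\in\mathfrak u,\ l,l'\in\bL)
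\]
defines an automorphism of $\bG$ with differential $a$. Together with conjugation by $\bU$, this gives a $\Q$-morphic action of $\bU\rtimes\cC$ on $\bG$.

By conjugacy of reductive complements, every automorphism arises in this way. Thus $\Aut(\bG)$ is the image of the $\Q$-homomorphism $\bU\rtimes\cC\to\GL(\mathfrak g)$, and so it is a $\Q$-group. The kernel acts trivially on $\bG$, so the action descends to the image. Rational points then act by $\Q$-defined automorphisms. Conversely, a $\Q$-defined automorphism has a rational differential.
\end{proof}

\begin{lemma}\label{lattice}
The group $\bG\rtimes\Aut(\bG)$ has a faithful $\Q$-representation containing a $\Z$-lattice $\cL$ invariant under $\Delta\rtimes\Aut(\Delta)$.
\end{lemma}

\begin{proof}
The group acts faithfully on the variety $\bG$ by $(g,\alpha)x=g\alpha(x)$. By \cite[1.9]{Bor} there is a finite-dimensional subspace $V\subset\Q[\bG]$ that generates this algebra and has $V\otimes\C$ invariant. The representation on $V\otimes\C$ is faithful. Put
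\[
\cL=\{f\in V: f(\Delta)\subset\Z\}.
\]
By density, evaluation at finitely many elements of $\Delta$ embeds $\cL$ in some $\Z^k$. Since $\Delta$ lies in finitely many cosets of $\bG(\Z)$, each $f\in V$ has bounded denominators on $\Delta$. So $\cL$ spans $V$ and is a lattice. It is invariant because $\Delta\rtimes\Aut(\Delta)$ permutes $\Delta$.
\end{proof}

\section{Commensurations are rational}\label{mainsec}

Let $\Gamma$ be a finitely generated group with a hull $\Delta\le\bG(\Q)$, and write $\bG=\bU\rtimes\bL$. Define
\[
\bD=\bU\rtimes[\bL,\bL],\qquad\bN=\overline{\Delta\cap\bD}.
\]
The group $\bD$ is the common kernel of all characters of $\bG$. It is invariant under $\Aut(\bG)$, and $\bG/\bD$ is a torus. The $\Q$-group $\bN$ contains $\overline{[\Delta,\Delta]}=[\bG,\bG]$, so it is normal. It is connected because $\bD/[\bG,\bG]$ is unipotent. Hence $\bN$ is unchanged when $\Delta$ is replaced by a subgroup of finite index, and $\Comm(\Gamma)$ preserves $\bN$.

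\begin{theorem}\label{main}
Suppose that
\begin{equation}\tag{$*$}\label{star}
\Delta\cap\bD\text{ is an arithmetic subgroup of }\bN.
\end{equation}
Then there is a $\Q$-subgroup $\cA_\Gamma\le\Aut(\bG)$ with $\Comm(\Gamma)=\cA_\Gamma(\Q)$. For every $\Delta'\le\Delta$ of finite index, $\Aut(\Delta')$ is an arithmetic subgroup of $\cA_\Gamma$.
\end{theorem}

\begin{proof}
Let $\cA_1\le\Aut(\bG)$ be the $\Q$-subgroup of automorphisms that preserve $\bN$ and act trivially on $\bG/\bN$. It is normalized by $\Comm(\Gamma)$, and it preserves the group $\Delta\bN$. Let $\Omega\le\bG(\Q)$ be the stabilizer of the lattice $\cL$ of Lemma \ref{lattice}. This is an arithmetic group containing $\Delta$. Put
\[
\Delta^*=\Omega\cap\Delta\bN=\Delta\,(\Omega\cap\bN).
\]
By \eqref{star}, the index $[\Delta^*:\Delta]=[\Omega\cap\bN:\Delta\cap\bN]$ is finite.

\head{Step 1: $\cA_1(\Q)\le\Comm(\Gamma)$.} An element $\alpha\in\cA_1(\Q)$ carries $\Omega$ to a commensurable group and preserves $\Delta\bN$. So $\alpha(\Delta^*)$ is commensurable with $\Delta^*$, and $\alpha(\Delta)$ with $\Delta$.

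\head{Step 2: $\cA_1(\Q)$ has finite index in $\Comm(\Gamma)$.} By rigidity of tori, $\Aut(\bG)$ acts on $\bG/\bD$ through a finite group. Suppose that $\alpha\in\Comm(\Gamma)$ acts trivially on $\bG/\bD$. For $\delta$ in the dense subgroup $\Delta\cap\alpha^{-1}(\Delta)$ we have $\alpha(\delta)\delta^{-1}\in\Delta\cap\bD\subset\bN$. Hence $\alpha\in\cA_1$.

\medskip
It follows that the group $\cA_\Gamma=\Comm(\Gamma)\cdot\cA_1$ is a finite union of cosets $\alpha\cA_1$, with each $\alpha\in\Comm(\Gamma)$ rational. So it is a $\Q$-group. The rational points of $\alpha\cA_1$ are $\alpha\cA_1(\Q)$, and therefore $\cA_\Gamma(\Q)=\Comm(\Gamma)$.

\head{Step 3: Automorphisms.} Replacing $\Delta$ by $\Delta'$ changes neither $\cA_\Gamma$ nor \eqref{star}, so it suffices to treat $\Delta$. The stabilizer $\Theta$ of $\cL$ in $\cA_\Gamma(\Q)$ is arithmetic and contains $\Aut(\Delta)$. It preserves $\Omega$, so its finite index subgroup $\Theta\cap\cA_1$ preserves $\Delta^*$. The finitely generated group $\Delta^*$ has finitely many subgroups of index $[\Delta^*:\Delta]$. Hence a subgroup of finite index in $\Theta$ preserves $\Delta$. That is, $\Aut(\Delta)$ has finite index in $\Theta$.
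\end{proof}

We can now describe the image of $\Aut(\Gamma)$ itself. Shrink $\Delta$ so that it is characteristic in $\Gamma$. The map $\Aut(\Gamma)\to\Comm(\Gamma)$ is then restriction to $\Delta$.

\begin{proposition}\label{autgamma}
Let $A\le\Aut(\Delta)$ be the preimage of the centralizer of the image of $\Gamma$ in $\Out(\Delta)$. The image of $\Aut(\Gamma)$ in $\Aut(\Delta)$ is commensurable with $A$.
\end{proposition}

\begin{proof}
The automorphisms of $\Gamma$ that are trivial on $\Gamma/\Delta$ have finite index in $\Aut(\Gamma)$. Their restrictions to $\Delta$ form a subgroup $A_0\le A$. Consider the equivalence classes of extensions of $\Gamma/\Delta$ by $\Delta$ with the same outer action as $\Gamma$. They are in bijection with $H^2(\Gamma/\Delta,Z(\Delta))$ by \cite[IV.6.6]{Bro}. This group is finite, since $Z(\Delta)$ is an abelian integral group and hence finitely generated. The group $A$ permutes these classes by changing the inclusion of $\Delta$. The stabilizer of the class of $\Gamma$ is $A_0$, so $[A:A_0]<\infty$.
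\end{proof}

Theorem \ref{main} and Proposition \ref{autgamma} give (1)--(3) of Theorem \ref{solv} for any finitely generated group with a hull satisfying \eqref{star}. It remains to check this hypothesis for our lattices.

\section{Lattices in solvable groups}\label{solvsec}

\subsection{Proof of Theorem \ref{solv}}
A lattice in a connected solvable Lie group is polycyclic, so let $\Gamma$ be virtually polycyclic. It has an injective model by the Auslander--Swan theorem, and $d(\Gamma)\le h(\Gamma)$ by Lemma \ref{dlemma}. So it has a hull $\Delta\le\bG(\Q)$. The group $\bG$ is connected and solvable, so $\bD=\bU$. Then $\Delta\cap\bD$ is a dense integral subgroup of the unipotent group $\bN$, and \eqref{star} is Malcev's theorem. This proves (1)--(3).

Mostow's hull of $\Gamma$ contains $\Gamma$ as a dense integral subgroup. Its unipotent radical has dimension $h(\Gamma)$ and contains its own centralizer. If it is connected, it is therefore a hull in our sense with $\Delta=\Gamma$. \qed

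\subsection{Example: a flat lattice}\label{example}
Let $t\in\R$ act on $\R^2$ by rotation through $\pi t$, and let $G=\R^2\rtimes\R$. The lattice $\Gamma=\Z^2\rtimes\Z$ contains $\Z^2\times2\Z\cong\Z^3$ with index two, so $\Comm(\Gamma)=\GL_3(\Q)$. The commutator subgroup of $\Gamma$ is $(2\Z)^2\times0$ and its center is $0\times2\Z$. Automorphisms preserve both, and it follows that the image of $\Aut(\Gamma)$ is the block diagonal group
\[
I=\GL_2(\Z)\times\{\pm1\}\le\GL_3(\Q).
\]
Let $s$ exchange the last two coordinates. Then $I\cap sIs^{-1}$ consists of diagonal matrices and is finite, while $I$ is infinite. But in any $\Q$-group $\cA$, an arithmetic subgroup is commensurable with its conjugates under $\cA(\Q)$. So no isomorphism $\Comm(\Gamma)\cong\cA(\Q)$ takes $I$ to a group commensurable with $\cA(\Z)$. This lattice satisfies the hypotheses of both Theorem \ref{solv} and Theorem \ref{general}.

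\section{General lattices}\label{gensec}

\subsection{Superrigidity}

\begin{definition}
A group $\Sigma$ is \emph{superrigid} if it is a dense arithmetic subgroup of a connected semisimple $\Q$-group $\bS$, possibly trivial, with the following property. Every homomorphism from a subgroup of finite index in $\Sigma$ to $\GL_n(\C)$ agrees, on a further subgroup of finite index, with an algebraic homomorphism $\bS\to\GL_n(\C)$.
\end{definition}

The closure of any linear image of $\Sigma$ then has identity component a quotient of $\bS$. Superrigidity passes to subgroups of finite index. It also passes to finite direct products, since the extensions on the factors commute by density. We use the following form of arithmeticity and superrigidity; see \cite[\S2]{BL} and \cite[Ch.~16]{WM}.

\begin{theorem}[Margulis \cite{Mar}, Corlette \cite{Cor}, Gromov--Schoen \cite{GS}]\label{super}
Let $S$ be a connected semisimple Lie group with trivial center and no compact factors, not locally isomorphic to any $\SO(1,n)$ or $\SU(1,n)$. Every irreducible lattice in $S$ has a superrigid subgroup of finite index.
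\end{theorem}

\begin{lemma}\label{lie}
Let $\Gamma\le G$ be as in Theorem \ref{general}. Some subgroup $\Gamma_0\le\Gamma$ of finite index has a virtually polycyclic normal subgroup $P$ with $\Gamma_0/P$ superrigid.
\end{lemma}

\begin{proof}
We use the Lie topology. Let $R$ be the radical of $G$. Since $G$ is linear, $G/R$ has finite center. So it has a compact normal subgroup $K$ whose quotient $S$ has trivial center and no compact factors. Let $X$ be the closure of the image of $\Gamma$ in $G/R$, and let $Y$ be the image of $X$ in $S$. Then $Y$ is closed and has finite covolume.

By Auslander's theorem \cite[8.24]{Rag}, $X^0$ is solvable, and hence so is $Y^0$. By Borel density \cite[5.5]{Rag}, the Lie algebra of $Y$ is an ideal, so it is zero. Thus $Y$ is a lattice and equals the image of $\Gamma$. Moreover $X^0\le K$, so $X^0$ has finite index in the compact group $X\cap K$. The kernel $P$ of $\Gamma\to Y$ therefore lies virtually in the preimage of $X^0$ in $G$. This preimage is a connected solvable Lie group, so $P$ is virtually polycyclic.

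By \cite[5.22]{Rag} we can write $S=\prod S_i$ so that each $Y\cap S_i$ is an irreducible lattice in $S_i$ and their product has finite index in $Y$. The image of $\Gamma$ in each $S_i$ is then a lattice. By hypothesis, Theorem \ref{super} applies to every $S_i$. So $Y$ has a superrigid subgroup of finite index, and we take its preimage as $\Gamma_0$.
\end{proof}

\subsection{Splitting}

\begin{lemma}\label{split}
Let $\Gamma_0\le\GL_n(\C)$ have a virtually polycyclic normal subgroup $P$ with $\Gamma_0/P$ superrigid. Then there is a superrigid subgroup $\Sigma\le\Gamma_0$ such that $\Sigma\cap P=1$ and $P\Sigma$ has finite index in $\Gamma_0$.
\end{lemma}

\begin{proof}
Among the subgroups $\Sigma$ for which $P\Sigma$ has finite index, choose one such that $Q=\Sigma\cap P$ has least Hirsch number. Then $\Sigma/Q$ is superrigid and $\Sigma$ is finitely generated. We may replace $\Sigma$ by any subgroup of finite index. By Selberg's lemma, applied to the image of $\Sigma$ in $\overline\Sigma/\overline Q{}^0$, we may assume that $\bR=\overline Q$ is connected. We may then assume that $\bE=\overline\Sigma$ is connected too. The group $\bR$ is solvable, and $\bE/\bR$ is semisimple by superrigidity. So $\bE=\bR\bL$, with $\bL$ semisimple and $\bR\cap\bL$ finite.

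We must show that $Q=1$. Suppose not. Then $\bR/[\bR,\bR]$ is a nontrivial product $\bT\times\bV$ of a torus and a vector group. Consider the natural map
\[
w:\bR\longrightarrow W=(\bR/[\bR,\bR])\otimes_\Z\Q=(\bT\otimes_\Z\Q)\oplus\bV .
\]
The group $\bE$ acts on $W$ by conjugation, and $\bR$ acts trivially. The image of $Q$ in $\bT\times\bV$ is dense and finitely generated. So $M=w(Q)$ is a nonzero free abelian group of finite rank, invariant under $\Sigma$.

We claim that the $\Q[\Sigma]$-module $W$ is semisimple. Its submodule $\Q M$ is semisimple by superrigidity of $\Sigma/Q$. The action on $\bT$ is trivial by rigidity of tori. By density, $\bV$ is the sum of the complex multiples of the projection of $\Q M$ to $\bV$, and each of these is a quotient of $\Q M$. This proves the claim, so there is a $\Sigma$-equivariant projection $p:W\to\Q M$.

Since $w$ kills $\bR\cap\bL$, the map $rl\mapsto w(r)$, for $r\in\bR$ and $l\in\bL$, is a well-defined cocycle $\bE\to W$. Restricting to $\Sigma$ and applying $p$ gives a cocycle $b:\Sigma\to\Q M$ that equals $w$ on $Q$. As $\Sigma$ is finitely generated, $b(\Sigma)\subset\frac1mM$ for some $m$. So $\Sigma$ acts on $\frac1mM$ by $x\mapsto\gamma x+b(\gamma)$, and $Q$ acts as the group of translations by $M$.

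Let $\Sigma_1$ be the stabilizer of $0$. Then $Q\Sigma_1$ is the stabilizer of a point of the finite set $\frac1mM/M$, so it has finite index in $\Sigma$. But $\Sigma_1\cap P=\ker(w|_Q)$ has smaller Hirsch number than $Q$. This contradicts the choice of $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
By Lemmas \ref{lie} and \ref{split}, $\Gamma$ has a subgroup $P\rtimes\Sigma$ of finite index, with $P$ virtually polycyclic and $\Sigma\le\bS(\Q)$ superrigid. In particular, $\Gamma$ is finitely generated.

\head{Step 1: A hull exists.} Replace $P$ by a characteristic polycyclic subgroup of finite index that embeds in its own hull, which exists by \S\ref{solvsec}. By Lemma \ref{lattice}, $P\rtimes\Aut(P)$ embeds in some $\GL_m(\Z)$. Since $P\rtimes\Sigma$ embeds in $(P\rtimes\Aut(P))\times\Sigma$, the group $\Gamma$ has an injective model.

Now consider any model $\Delta\to\bG(\Q)$ with $\Delta\le P\rtimes\Sigma$. The closure of the image of $\Delta\cap P$ is normal and has $d\le h(P)$. The quotient of $\bG$ by it contains a dense image of a subgroup of finite index in $\Sigma$, so it is a quotient of $\bS$. Thus $d(\Gamma)\le h(P)+\dim\bS$. By Proposition \ref{exists} there is a hull $\Delta\le\bG(\Q)$, and by Proposition \ref{extend} commensurations extend uniquely to $\bG$.

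\head{Step 2: The hull satisfies \eqref{star}.} After passing to subgroups of finite index, we may assume that $\Delta=P\rtimes\Sigma$ and that the inclusion $\Sigma\le\bG(\Q)$ extends to a homomorphism $\sigma:\bS\to\bG$. By density, $\sigma$ is defined over $\Q$. Since $\bS$ has no nontrivial characters, $\sigma(\bS)\le\bD$. Hence
\[
\Delta\cap\bD=(P\cap\bD)\rtimes\Sigma .
\]
Let $\bF$ be the identity component of the closure of $P\cap\bD$. It is a connected solvable normal $\Q$-subgroup of $\bG$ contained in $\bD$. The radical of $\bD$ is $\bU$, so $\bF$ is unipotent. By Malcev's theorem, $P\cap\bF$ is arithmetic in $\bF$. Therefore $(P\cap\bF)\rtimes\Sigma$ is arithmetic in $\bF\rtimes\bS$, where $\bS$ acts through $\sigma$. Its image in $\bG$ is a dense arithmetic subgroup of $\bF\sigma(\bS)$ and has finite index in $\Delta\cap\bD$. As $\bN$ is connected, $\bN=\bF\sigma(\bS)$, and \eqref{star} holds.

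\medskip
Theorem \ref{main} and Proposition \ref{autgamma} now complete the proof. \qed

\end{document}
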